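\documentclass[a4paper,reqno,oneside,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\rr}{\rightrightarrows}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Or}{\mathcal{O}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\Sym}{\mathrm{Sym}}

\title{The Morse complex of a proper Lie groupoid without transversality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ortiz and Valencia associate to a Morse Lie groupoid morphism a double complex computing the Bott--Shulman--Stasheff cohomology, under assumptions of compactness, transversality, self-indexing and orientability. We construct a Morse complex without any of these assumptions. It is defined for every proper Lie groupoid and every Morse--Bott morphism which is proper and bounded below on the orbit space. Its differential is written in terms of the flow, and the function is not perturbed. For a transverse flow on a source-proper groupoid the construction gives back the double complex. In general the differential has further terms. For Morse morphisms we find the optimal bound on how far these terms must move along the nerve, and we show that a double complex need not exist at all.
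\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The subject of this paper is the computation of the cohomology of a differentiable stack from the critical points of a function. For a Morse--Bott function on a closed manifold, Austin and Braam \cite{AB} recover the de Rham cohomology from the differential forms on the critical set. Their differential pulls a form back to a moduli space of flow lines and integrates it along the fibers of an endpoint map. This requires the unstable manifold of each critical point to be transverse to all stable manifolds. For some Morse--Bott functions no metric has this property \cite{La}, and symmetry produces further obstructions.

Ortiz and Valencia \cite{OV} developed Morse theory for a Lie groupoid $G\rr M$. Applying the Austin--Braam construction to each manifold of the nerve, they obtain a double complex whose total cohomology is the Bott--Shulman--Stasheff cohomology $H_{dR}(G)$ \cite[Thm.~9.11]{OV}. They assume that $G$ is compact, that the flow is transverse and weakly self-indexing, and that the nerve, the critical manifolds and the negative normal bundles are orientable.

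The usual response to a failure of transversality is to change the function. Building on Mayer \cite{Ma} and on Bao and Lawson \cite{BL}, Bao, Huq and Ning \cite{BHN} recently proved that, for a compact Lie group acting on a closed manifold, any invariant Morse--Bott function can be modified, at the price of new critical orbits, so that generic invariant metrics are transverse. This is the closest result to ours. It concerns global quotients, and it leaves the relation with the original function to later work. Reflections are treated without modifying the function in \cite{BLL}. On manifolds, Zhou \cite{Z} uses homological perturbation to work under a weaker transversality condition, but in the presence of symmetry that condition can fail as well \cite{BHN}.

Here we keep the function and make no transversality assumption. Let $G$ be any proper Lie groupoid, and let $f$ be any basic Morse--Bott function which is proper and bounded below on $M/G$. We cut $M$ along regular levels. On the forms of the critical subgroupoid, twisted by the orientation bundle of the negative normal bundle, we define
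\begin{equation}\label{eq:intro}
\partial=D-\sum_{i<j}B_j\,R_{j-1}T_{j-1}\cdots R_{i+1}T_{i+1}\,R_i\,A_i .
\end{equation}
Here $D$ is the Bott--Shulman--Stasheff differential, $A_i$ spreads a form over a stable sphere bundle, $T_k$ transports it by the flow to the next level, and $B_j$ integrates over unstable spheres. The operator $R_k$ turns currents into smooth forms. Our main result, Theorem \ref{thm:main}, is that $\partial^2=0$ and that the cohomology of $\partial$ is $H_{dR}(G)$. Once the relative cohomology of the sublevel sets is known, homological algebra alone yields some differential with the right cohomology. The merit of \eqref{eq:intro} is that it is given by the flow, and becomes the differential of \cite{AB,OV} when the flow is transverse and the $R_k$ are omitted.

The operators $R_k$ do not preserve the simplicial degree, so \eqref{eq:intro} does not define a double complex. One would most like the theorem of Ortiz and Valencia to hold literally for every Morse morphism, with some suitable vertical differential. We prove that this is false, already for a circle acting on $S^3$, and we measure the failure exactly. For a Morse morphism the differential can always be chosen so that its component from an orbit of index $\lambda$ to another of index $\lambda'$ raises the simplicial degree by at most $(\lambda-\lambda'+1)/2$. For every $m\geq1$ there is an example in which this bound equals $m$ and cannot be lowered.

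The sections are arranged as follows. Section \ref{S:2} fixes the terminology and shows that every proper groupoid carries a function to which our results apply. In Section \ref{S:3} we construct gradient-like multiplicative vector fields, and deal with the fact that their flows may be incomplete even when $M/G$ is compact. Section \ref{S:4} contains the analytic step, a homotopy formula across one critical level, proved by the method of Harvey and Lawson \cite{HL,La}. In Section \ref{S:5} we prove Theorem \ref{thm:main}, and deduce in Corollary \ref{cor:minimal} a model made of invariant polynomials together with the bound above. Section \ref{S:6} treats source-proper groupoids. Theorem \ref{thm:MS} recovers the double complex for transverse flows, and Theorem \ref{thm:exist} extends the existence of such flows from compact group actions to all source-proper groupoids. The counterexample is Theorem \ref{thm:counter} in Section \ref{S:7}.

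\section{Preliminaries}\label{S:2}

We collect here the definitions and the known results that will be used. Manifolds are Hausdorff and second countable, their components may have different dimensions, and cohomology has real coefficients.

\subsection{Proper groupoids}

Except in Example \ref{ex:hyp}, $G\rr M$ is a proper Lie groupoid, with source $s$, target $t$ and orbit projection $\pi:M\to M/G$. It is \textbf{source-proper} if $s$ is proper. In that case $\pi$ is proper, and this is the case whenever $M$ is compact. For $Y\subset M$ we put $G_Y=s^{-1}(Y)\cap t^{-1}(Y)$. We use two standard facts.

\begin{itemize}
\item[(P1)] If $S$ is a closed saturated submanifold with normal bundle $\nu$, then the restrictions of $G$ and of $G_S\ltimes\nu$ to suitable open neighborhoods of $S$ are isomorphic, by a map which is the identity on $G_S$ \cite{dHF}. In particular, each orbit has a saturated neighborhood which is Morita equivalent to a \textbf{slice}, that is, to the action of the compact isotropy group $G_x$ on a ball in the normal space \cite{CS}.
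\item[(P2)] If $N\subset M$ is open and meets every orbit, there is a smooth left-invariant family of probability densities $\mu^x$ on the fibers $t^{-1}(x)$ whose support is proper over $M$ and contained in $s^{-1}(N)$. It is obtained by multiplying a Haar system by a cut-off function supported in $N$; see \cite{CS,CMS}.
\end{itemize}

\subsection{Morse--Bott morphisms}

A Lie groupoid morphism $F:G\to\R$ to the unit groupoid has the form $F=s^*f=t^*f$ for a basic function $f$, which induces $\bar f:M/G\to\R$.

\begin{definition}
Following \cite{OV}, we call $F$ \textbf{Morse--Bott} if $f$ is a Morse--Bott function, and \textbf{Morse} if every critical orbit is a nondegenerate critical submanifold. We call $F$ \textbf{exhausting} if $\bar f$ is proper and bounded below.
\end{definition}

The last condition is automatic when $M/G$ is compact. The next statement adapts the existence argument of \cite[\S4]{OV}, where $\pi$ is assumed to be proper.

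\begin{proposition}\label{prop:morse}
Every proper Lie groupoid admits an exhausting Morse morphism.
\end{proposition}

\begin{proof}
A basic partition of unity $(\chi_i)$ with compact supports in $M/G$ gives an exhausting function $\sum i\chi_i$. Choose a sequence of slices, locally finite in $M/G$, and in each a closed invariant ball, so that the balls together meet all orbits. A compactly supported invariant function on a slice extends to a basic function. By Wasserman's density theorem \cite[Lem.~4.8]{W}, adding an arbitrarily $C^2$-small function of this kind makes the critical orbits meeting the $i$th ball nondegenerate. This property is $C^2$-open among invariant functions, because a nondegenerate critical point at the center of a slice persists as a locally unique, hence fixed, critical point. So we can treat the balls one after another, by perturbations of size less than $2^{-i}$ which do not spoil the previous balls. The sum of the perturbations is locally finite and bounded.
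\end{proof}

From now on $F$ is an exhausting Morse--Bott morphism. Its critical values form a closed discrete set. We write $S=\mathrm{Crit}(f)$ and $S_c=S\cap f^{-1}(c)$. The normal bundle $\nu$ of $S$ is a representation of $G_S$ which preserves the normal Hessian. By (P2) it has an invariant metric, and hence an invariant splitting $\nu=\nu_+\oplus\nu_-$. We rescale the metric so that half the Hessian is $|v_+|^2-|v_-|^2$. The \textbf{index} $\lambda=\mathrm{rk}\,\nu_-$ is a locally constant basic function on $S$. We denote by $o$ the orientation bundle of $\nu_-$. It is a flat real line bundle with an action of $G_S$.

\subsection{The Bott--Shulman--Stasheff complex}

Let $Y$ be an open subset of a saturated submanifold, possibly with saturated boundary, and let $Y^{(n)}$ be the manifold of $n$ composable arrows of $G_Y$. We write $\A(Y)$ for the total complex of $\Omega^j(Y^{(n)})$, with differential
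\[
D=\delta+(-1)^nd ,
\]
where $\delta$ is the alternating sum of the pullbacks by the face maps. We call $n$ the \textbf{simplicial degree} and $j$ the \textbf{form degree}. By definition $H_{dR}(G)=H(\A(M))$. The face maps are submersions, so currents, meaning forms with distributional coefficients, give a complex $\A'(Y)\supset\A(Y)$. For $Y$ open in $S$ we also have the complex $\A(Y;o)$ of forms with values in $o$.

\begin{itemize}
\item[(B1)] A map of first quadrant double complexes which is a quasi-isomorphism for each $n$ is a quasi-isomorphism of total complexes. This applies to $\A(Y)\subset\A'(Y)$, and to the restriction from $Y$ to its interior.
\item[(B2)] If $Y'\subset Y$ is open and meets every orbit of $G_Y$, then $\A(Y)\to\A(Y')$ is a quasi-isomorphism. This is Morita invariance \cite{Be}; the case with boundary follows by (B1).
\item[(B3)] If $\Or$ is the orbit of $x$, then $H^n(\Omega^j(\Or^{(\bullet)}),\delta)$ vanishes for $n\neq j$, and equals $(\Sym^j\mathfrak g_x^*)^{G_x}$ for $n=j$. This is Bott's theorem for a proper transitive groupoid \cite{Bo,AC}.
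\end{itemize}

Forms with values in $o$ are the anti-invariant forms on a double cover on which the groupoid acts. So (B2) and (B3) also hold with coefficients in $o$, the answer in (B3) being $(\Sym^j\mathfrak g_x^*\otimes o_x)^{G_x}$.

\begin{definition}
Let $S(\lambda)\subset S$ be the part of index $\lambda$. The space $C$ of \textbf{Morse cochains} is the total space of
\[
C^{n,p}=\bigoplus_\lambda\Omega^{p-\lambda}\big(S(\lambda)^{(n)};o\big).
\]
It carries the operators $\delta$ and $D$ of $\A(S;o)$, and is the product over the critical values $c$ of the complexes $\A(S_c;o)$, with degrees raised by $\lambda$. A differential $\partial$ on $C$ is \textbf{triangular} if $\partial-D$ strictly increases the critical value.
\end{definition}

\begin{remark}
A $G_S$-invariant orientation of $\nu_-$ identifies $(C,\delta)$ with the bigraded space and horizontal differential of \cite[\S9]{OV}. The orientability assumption made there has to be read in this invariant sense. For a reflection of the circle which fixes both critical points of the height function, untwisted cochains give Euler characteristic $0$, whereas $H_{dR}(G)=\R$.
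\end{remark}

\section{Adapted vector fields and blocks}\label{S:3}

A flow line may leave $M$ while its image in $M/G$ stays in a compact set, as happens in an orbifold atlas. In this section we cut $M$ into thin pieces and replace each by a Morita equivalent open subset on which the flow behaves as on a compact manifold.

\subsection{Adapted vector fields}

We begin with the Morse--Bott form of the Morse lemma of \cite[\S5]{OV}.

\begin{lemma}\label{lem:chart}
Let $S'\subset S_c$ be open and relatively compact. A sufficiently small open ball bundle $N\subset\nu|_{S'}$ can be identified with an open subset of $M$ in such a way that $G_N=G_{S'}\ltimes N$ and
\[
f=c+|v_+|^2-|v_-|^2 .
\]
If $G$ is source-proper and $S'=S_c$, we may take $N$ saturated.
\end{lemma}

\begin{proof}
By (P1) we may regard $f$ as an invariant function on a ball bundle over a neighborhood of $\overline{S'}$. After an equivariant linear change we may assume that this identification induces the identity on $\nu$. Let $J=\pm1$ on $\nu_\pm$, and define $\Lambda(v)$ by
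\[
\langle J\Lambda(v)\,\cdot,\cdot\rangle=\int_0^1(1-\tau)\,d^2f(\tau v)\,d\tau ,
\]
with derivatives taken along the fiber. Then $\Lambda(0)=1$ and $\Lambda^TJ=J\Lambda$. The square root of $\Lambda$ given by the binomial series satisfies the same identity, so $f(v)-c=\langle J\Lambda v,v\rangle=\langle J\sqrt\Lambda v,\sqrt\Lambda v\rangle$. The map $v\mapsto\sqrt{\Lambda(v)}\,v$ is equivariant and invertible near the zero section, which proves the first claim. If $\pi$ is proper, $N$ contains a saturated neighborhood of $S_c$, and any ball bundle inside that neighborhood is saturated.
\end{proof}

For each critical value fix a relatively compact open set $S_c'\subset S_c$ which meets every orbit in $S_c$. If $G$ is source-proper we always take $S'_c=S_c$.

\begin{definition}
A multiplicative vector field $X=(X_1,X_0)$ on $G\rr M$ is \textbf{adapted} to $F$ if $X_0f<0$ outside $S$ and if, in a chart as in Lemma \ref{lem:chart} over each $S'_c$, it is the generator $X^{\mathrm{lin}}$ of the local automorphisms $(v_+,v_-)\mapsto(e^{-\tau}v_+,e^\tau v_-)$.
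\end{definition}

\begin{lemma}
Adapted vector fields exist.
\end{lemma}

\begin{proof}
We use the averaging formula of \cite{CS,CMS}. Take disjoint charts over neighborhoods of the sets $\overline{S'_c}$, on which $|f-c|<1$. Inside them take ball bundles over the $S_c'$ of two smaller radii, with unions $N_0\subset N$. By partitions of unity there is a vector field $Z_0$ on $M$ with $Z_0f<0$ outside $S$ which is linear near $\overline N$, and a vector field $Z$ on $G$ which is $s$-related to $Z_0$ and equals $X^{\mathrm{lin}}$ on $G_{N}$. The saturation $Y$ of $\overline{N_0}$ is closed, and all its orbits meet $N$. Apply (P2) to $N\cup(M\setminus Y)$ and set
\[
X_1(g)=\int_{t(h)=s(g)}Z(gh)\cdot Z(h)^{-1}\,d\mu(h),\qquad X_0(x)=\int_{t(h)=x}dt(Z(h))\,d\mu(h),
\]
the product being that of $TG$. By left invariance, $X_1$ is both $s$-related and $t$-related to $X_0$. It is multiplicative because the product of $TG$ is linear and
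\[
Z(g_1g_2h)Z(h)^{-1}=\big(Z(g_1g_2h)Z(g_2h)^{-1}\big)\big(Z(g_2h)Z(h)^{-1}\big).
\]
Since $f$ is basic, $X_0f(x)=\int(Z_0f)(s(h))\,d\mu(h)$, which is negative outside $S$. Finally, if $g\in G_{N_0}$, then $h$ and $gh$ lie in $G_N$ for all $h$ in the support of $\mu^{s(g)}$, so $X_1(g)=X^{\mathrm{lin}}(g)$.
\end{proof}

Fix an adapted field $X$. It induces local flows $\phi_\tau$ on all manifolds of the nerve, and these commute with the face maps.

\subsection{Blocks}

A flow line \textbf{crosses} $W=f^{-1}[a,b]$ if it runs from level $b$ to level $a$.

\begin{definition}
Let $[a,b]$ be an interval which either has no critical value, or is of the form $[c-\epsilon,c+\epsilon]$ with $c$ its only critical value. A \textbf{block} over $[a,b]$ is an open subset $P\subset W$ which meets every orbit in $W$, and which is a union of crossing flow lines and, in the second case, of a set
\[
P_0=\big\{v\in\nu|_{S'_c}:\ |v_+||v_-|<\eta,\ \ -\epsilon\le|v_+|^2-|v_-|^2\le\epsilon\big\}
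\]
contained in the chart where $X$ is linear. We write $P^+$ and $P^-$ for its top and bottom levels.
\end{definition}

\begin{lemma}\label{lem:blocks}
There are regular values $a_0<a_1<\cdots$ tending to infinity, with $a_0<\min f$, such that each $[a_{k-1},a_k]$ carries a block. If $G$ is source-proper, the blocks can be taken to be the whole sets $f^{-1}[a_{k-1},a_k]$.
\end{lemma}

\begin{proof}
Let $c\in\R$. Take $P_0$ as above with small $\eta$ and $\epsilon$, or $P_0=\emptyset$ if $c$ is regular. The orbits in $f^{-1}(c)$ which miss $P_0$ are not critical, and they form a compact subset of $M/G$. So they all meet some relatively compact open subset $V$ of the manifold $f^{-1}(c)\setminus S$. For small $\epsilon$ the flow lines through $V$ cross $f^{-1}[c-\epsilon,c+\epsilon]$. Their union with $P_0$ projects onto a neighborhood of $\bar f^{-1}(c)$. As $\bar f$ is proper, this union is a block after decreasing $\epsilon$. If $c$ is regular, it restricts to a block over any subinterval. Now choose disjoint intervals around the critical values and subdivide the gaps. In the source-proper case $W$ is compact, so every flow line outside $P_0$ crosses.
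\end{proof}

By properness, the flow line through a string of arrows exists for as long as those through its vertices do, and $f$ takes the same value on all the vertices. Hence $P^{(n)}$ has the same description as $P$. It is the union of crossing flow lines and of $P_0^{(n)}$, and the latter is given by the same inequalities in the pullback of $\nu$ to $(S_c')^{(n)}$. On these models the face maps are fiberwise isometries.

\section{Crossing a critical level}\label{S:4}

Our aim here is to compare the restrictions $\rho^\pm:\A(P)\to\A(P^\pm)$ to the two ends of a block. Let $E$ be the complex $\A(S'_c;o)$ with degrees raised by $\lambda$, or $E=0$ if the block has no critical value. We work on a fixed $P^{(n)}$ and drop the superscript. Inside $P_0$ we have the unstable disk bundle and the two sphere bundles
\[
\mathbb D=\{v_+=0\},\qquad\Sigma^-=\mathbb D\cap P^-,\qquad\Sigma^+=\{v_-=0\}\cap P^+,
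\]
with projections $u:\mathbb D\to S'_c$ and $l:\Sigma^+\to S'_c$. They are closed in $P$, because crossing is an open condition. A point $z\in P^+\setminus\Sigma^+$ reaches $P^-$ at a finite time $\tau_z$, which defines a diffeomorphism $\theta:P^+\setminus\Sigma^+\to P^-\setminus\Sigma^-$. On $\Sigma^+$ we set $\tau_z=\infty$.

Let $[\Sigma^+]=\delta_0(v_-)\,dv_-^1\wedge\dots\wedge dv_-^\lambda$, a closed current on $P^+$ with values in $o$. If $\lambda=0$ it is the indicator function of $\Sigma^+$. Fiber integration is normalized by $u_*(u^*\omega\wedge\gamma)=\omega\wedge u_*\gamma$. For forms $\alpha$ on $P$, $\beta$ on $P^-$ and $\omega\in E$, define
\begin{gather*}
U\alpha=u_*(\alpha|_{\mathbb D}),\qquad B\beta=(-1)^{n+j+1}u_*(\beta|_{\Sigma^-}),\qquad A\omega=l^*\omega\wedge[\Sigma^+],\\
T\beta=\theta^*\beta,\qquad (K\alpha)_z=(-1)^{n+1}\int_0^{\tau_z}(\phi_\tau^*\iota_X\alpha)_z\,d\tau .
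\end{gather*}
Here $j$ is the form degree of $B\beta$, the flow is regarded as a map from $P^+$, and $T\beta$ is extended by zero over $\Sigma^+$. Brackets below are graded commutators.

\begin{proposition}\label{prop:cross}
The forms $T\beta$ and $K\alpha$ are locally integrable. The operators
\[
U:\A(P)\to E,\quad B:\A(P^-)\to E,\quad A:E\to\A'(P^+),
\]
\[
T:\A(P^-)\to\A'(P^+),\quad K:\A(P)\to\A'(P^+)
\]
have degrees $0,1,0,0,-1$, and satisfy
\begin{gather}
[D,U]=B\rho^-,\qquad \rho^+=T\rho^-+AU+[D,K],\label{eq:first}\\
[D,A]=0,\qquad[D,B]=0,\qquad[D,T]=-AB.\label{eq:second}
\end{gather}
\end{proposition}

\begin{proof}
We first prove on each $P^{(n)}$ that
\begin{equation}\label{eq:level}
\rho^+=T\rho^-+AU+(-1)^n(dK+Kd).
\end{equation}
The stopped flow $\psi_\tau(z)=\phi_{\min(\tau,\tau_z)}(z)$ is a locally Lipschitz homotopy of maps $P^+\to P$. Write $\chi_\tau$ for the indicator function of $\{z:\tau_z>\tau\}$, and put $K_\tau\alpha=-\int_0^\tau\chi_\sigma\,\phi_\sigma^*\iota_X\alpha\,d\sigma$. The homotopy formula gives, as currents,
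\[
\rho^+\alpha=(1-\chi_\tau)\,\theta^*\rho^-\alpha+\chi_\tau\,\phi_\tau^*\alpha+dK_\tau\alpha+K_\tau d\alpha .
\]
We let $\tau\to\infty$. Away from $\Sigma^+$ every term is locally independent of $\tau$ for large $\tau$. Near $\Sigma^+$ choose local orthonormal trivializations of $\nu_\pm$. Points of $P^+$ have coordinates $(y,e_+,v_-)$, with $y\in S'_c$ and $|e_+|=1$, in which
\[
\phi_\tau=\Big(y,\ e^{-\tau}\sqrt{\epsilon+|v_-|^2}\,e_+,\ e^\tau v_-\Big),\qquad
\theta=\Big(y,\ |v_-|e_+,\ \sqrt{\epsilon+|v_-|^2}\,\frac{v_-}{|v_-|}\Big).
\]
The condition $\tau_z>\tau$ reads $|v_-|^2<\epsilon/(e^{2\tau}-1)$, and defines a region of volume $O(e^{-\lambda\tau})$.

For $\lambda\ge1$ the map $\theta$ is smooth in polar coordinates for $v_-$. So the coefficients of $\theta^*\beta$ are $O(|v_-|^{1-\lambda})$, which is integrable, and the first term tends to $T\rho^-\alpha$. For $\lambda=0$ this term vanishes on $\Sigma^+$.

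Under $\phi_\tau^*$ each $dv_-^i$ is multiplied by $e^\tau$, while $v_+$ and $dv_+^i$ become $O(e^{-\tau})$. A monomial of $\alpha$ which contains some $dv_+^i$, or lacks some $dv_-^i$, therefore contributes $O(e^{-\tau})$ to $\chi_\tau\phi_\tau^*\alpha$ in $L^1_{loc}$. The other monomials are of the form $a(y,v_+,v_-)\,dy^I\wedge dv_-^1\wedge\dots\wedge dv_-^\lambda$. The substitution $w=e^\tau v_-$ shows that their contribution tends to
\[
\Big(\int_{|w|^2\le\epsilon}a(y,0,w)\,dw\Big)\,dy^I\wedge[\Sigma^+].
\]
Thus the second term tends to $AU\alpha$.

Every monomial of $\iota_X\alpha$ either lacks some $dv_-^i$ or has a coordinate of $v_+$ as a factor. Hence $\chi_\tau\phi_\tau^*\iota_X\alpha=O(e^{-\tau})$ in $L^1_{loc}$, and $K_\tau\alpha$ converges in $L^1_{loc}$ to $(-1)^nK\alpha$. This proves \eqref{eq:level}.

Apart from the factors $(-1)^n$, all five operators commute with pullback by the face maps. For $T$ and $K$ this holds because the face maps are submersions which commute with the flow and preserve $f$. For $U$, $B$ and $A$ it holds because they are fiberwise isometries of the models. So the first identity in \eqref{eq:first} is Stokes' theorem on the fibers of $\mathbb D$, the second is \eqref{eq:level}, and $[D,A]=0$. Applying $[D,\cdot\,]$ to \eqref{eq:first} gives $[D,B]\rho^-=0$ and $([D,T]+AB)\rho^-=0$. Since $\rho^-$ is onto, \eqref{eq:second} follows.
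\end{proof}

\begin{lemma}\label{lem:thom}
The map $U:\ker\rho^-\to E$ is a quasi-isomorphism.
\end{lemma}

\begin{proof}
By (B1) we may fix $n$, and then $\ker\rho^-$ computes $H(P,P^-)$. Let $P_1$ be the union of the crossing flow lines. Both $P_1$ and $P_0\cap P_1$ are products of their bottom level with an interval. By Mayer--Vietoris, $H(P,P^-)=H(P_0,P_0\cap P^-)$. The maps
\[
(v_+,v_-)\longmapsto\bigg(\sigma v_+,\ \sqrt{\frac{\epsilon+\sigma^2|v_+|^2}{\epsilon+|v_+|^2}}\;v_-\bigg),\qquad0\le\sigma\le1,
\]
form a deformation retraction of this last pair onto $(\mathbb D,\Sigma^-)$. The claim is now the Thom isomorphism with coefficients in $o$.
\end{proof}

\begin{remark}\label{rem:replace}
We may replace $E$ by any quasi-isomorphic complex $\tilde E$. Indeed, over a field there are quasi-isomorphisms $\mathsf i:\tilde E\to E$ and $\mathsf p:E\to\tilde E$ with $1-\mathsf{ip}=[D,\mathsf h]$. Then $[D,A\mathsf hU]=A(1-\mathsf{ip})U-A\mathsf hB\rho^-$, so the operators
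\[
\mathsf pU,\qquad\mathsf pB,\qquad A\mathsf i,\qquad T+A\mathsf hB,\qquad K+A\mathsf hU
\]
again satisfy \eqref{eq:first}, \eqref{eq:second} and Lemma \ref{lem:thom}. By (B2) we can therefore use all of $S_c$ in place of $S'_c$ in the definition of $E$, and we do so from now on. For source-proper groupoids nothing changes.
\end{remark}

\section{The Morse complex of a Lie groupoid morphism}\label{S:5}

We now assemble the blocks. Fix $a_k$ and blocks $P_k$ as in Lemma \ref{lem:blocks}. Put $L_k=f^{-1}(a_k)$, and let $\rho_k:\A(M)\to\A(L_k)$ be the restriction. Let $C_k$ be the complex $E$ of the $k$th block, so that $C=\prod_kC_k$, with projections $\pr_k$. Composing the operators of Section \ref{S:4} with restriction to $P_k$ or $P_k^-$, we regard $U_k,K_k$ as defined on $\A(M)$ and $B_k,T_k$ as defined on $\A(L_{k-1})$.

\subsection{Regularizers}

The output of one block is a current, whereas the next block needs a smooth form. Let $\iota_k:\A(L_k)\to\A'(P_k^+)$ be the restriction.

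\begin{definition}
A \textbf{regularizer} at $L_k$ is a chain map $R_k:\A'(P_k^+)\to\A(L_k)$, together with an operator $\mathcal H_k$ of degree $-1$ on $\A(L_k)$ such that $1-R_k\iota_k=[D,\mathcal H_k]$.
\end{definition}

Regularizers always exist. By (B1) and (B2), $\iota_k$ is a quasi-isomorphism of complexes of vector spaces, and hence a homotopy equivalence.

\begin{example}
If $G$ is source-proper and $P_k^+=L_k$, there is a closed formula. Choose metrics on the closed manifolds $L_k^{(n)}$, with Hodge Laplacians $\Delta$, and a number $\sigma>0$. Set $h=(-1)^nd^*\int_0^\sigma e^{-\tau\Delta}d\tau$ and
\[
R_k=(1+h\delta)^{-1}\,e^{-\sigma\Delta}\,(1+\delta h)^{-1},\qquad\mathcal H_k=h(1+\delta h)^{-1}=(1+h\delta)^{-1}h .
\]
The inverses are finite sums, since $h\delta$ and $\delta h$ lower the form degree. As $h$ and $\delta$ preserve smoothness, $R_k$ takes values in smooth forms. Multiplying out gives $(1+h\delta)(1-[D,\mathcal H_k])(1+\delta h)=e^{-\sigma\Delta}$, so $R_k=1-[D,\mathcal H_k]$ on currents.
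\end{example}

\subsection{The complex}

Define $\Theta_k:C\to\A(L_k)$ and $\partial:C\to C$ by $\Theta_0=0$ and
\begin{equation}\label{eq:partial}
\Theta_k=R_k(T_k\Theta_{k-1}+A_k\pr_k),\qquad\pr_k\partial=D\,\pr_k-B_k\Theta_{k-1}.
\end{equation}
Unwinding the recursion gives \eqref{eq:intro}. Define $\kappa_k:\A(M)\to\A(L_k)$ and $\Psi:\A(M)\to C$ by $\kappa_0=0$ and
\begin{equation}\label{eq:Psi}
\kappa_k=R_k(T_k\kappa_{k-1}+K_k)+\mathcal H_k\rho_k,\qquad\pr_k\Psi=U_k+B_k\kappa_{k-1}.
\end{equation}

\begin{lemma}\label{lem:algebra}
We have $\partial^2=0$ and $\partial\Psi=\Psi D$.
\end{lemma}

\begin{proof}
We show by induction that
\begin{equation}\label{eq:ind}
D\Theta_k=\Theta_k\partial,\qquad\rho_k=\Theta_k\Psi+[D,\kappa_k].
\end{equation}
Both hold for $k=0$, since $L_0=\emptyset$. By \eqref{eq:second} and the inductive hypothesis,
\begin{align*}
D\Theta_k&=R_k\big(T_kD\Theta_{k-1}-A_kB_k\Theta_{k-1}+A_kD\,\pr_k\big)\\
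&=R_k\big(T_k\Theta_{k-1}\partial+A_k\pr_k\partial\big)=\Theta_k\partial .
\end{align*}
Next, $T_k[D,\kappa_{k-1}]=[D,T_k\kappa_{k-1}]+A_kB_k\kappa_{k-1}$. So \eqref{eq:first} gives
\begin{align*}
\iota_k\rho_k&=T_k\big(\Theta_{k-1}\Psi+[D,\kappa_{k-1}]\big)+A_kU_k+[D,K_k]\\
&=(T_k\Theta_{k-1}+A_k\pr_k)\Psi+[D,\,T_k\kappa_{k-1}+K_k].
\end{align*}
Applying $R_k$ and adding $[D,\mathcal H_k\rho_k]$ completes the proof of \eqref{eq:ind}. It follows that
\[
\pr_k\partial^2=D\,\pr_k\partial-B_k\Theta_{k-1}\partial=-(DB_k+B_kD)\Theta_{k-1}=0,
\]
and that
\[
\pr_k\partial\Psi=U_kD+B_k\big(\rho_{k-1}-D\kappa_{k-1}-\Theta_{k-1}\Psi\big)=(U_k+B_k\kappa_{k-1})D .\qedhere
\]
\end{proof}

We can now prove the main result.

\begin{theorem}\label{thm:main}
Let $G\rr M$ be a proper Lie groupoid and $F:G\to\R$ an exhausting Morse--Bott morphism. For every choice of adapted vector field, blocks and regularizers, formula \eqref{eq:intro} defines a triangular differential on the Morse cochains, and $\Psi$ induces an isomorphism
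\[
H_{dR}(G)\cong H(C,\partial).
\]
\end{theorem}

\begin{proof}
Let $M_k=f^{-1}(-\infty,a_k]$, and let $C_{\le k}=\prod_{i\le k}C_i$, a quotient complex of $(C,\partial)$. By \eqref{eq:Psi}, $\kappa_k\alpha$ and $\pr_k\Psi\alpha$ depend only on $\alpha|_{M_k}$. So $\Psi$ induces compatible chain maps $\A(M_k)\to C_{\le k}$. We show by induction that they are quasi-isomorphisms.

The restriction $\A(M_k)\to\A(M_{k-1})$ is onto. On its kernel $I_k$ we have $\kappa_{k-1}=0$. With $W_k=f^{-1}[a_{k-1},a_k]$, the map $I_k\to(C_k,D)$ induced by $\Psi$ is thus the composite
\[
I_k\longrightarrow\ker\big(\A(W_k)\to\A(L_{k-1})\big)\longrightarrow\ker\big(\A(P_k)\to\A(P_k^-)\big)\xrightarrow{\ U_k\ }C_k .
\]
The first arrow is a quasi-isomorphism by excision on each manifold of the nerve and (B1). The second is one by (B2) and the five lemma, and the third by Lemma \ref{lem:thom}. The five lemma gives the inductive step.

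Finally, $\A(M)$ and $C$ are the inverse limits of the towers $\A(M_k)$ and $C_{\le k}$, whose maps are surjective. Milnor's exact sequence shows that $\Psi$ is a quasi-isomorphism.
\end{proof}

Neither of the two remaining hypotheses can be dropped.

\begin{example}\label{ex:hyp}
On the unit groupoid of $\R$, the functions $x$ and $e^x$ have no critical points, so both halves of the exhaustion condition are needed. As for properness, let $f$ be the height function on $S^1$ and $I$ an open arc without critical points. Consider the bundle of groups $G=(S^1\times0)\cup(I\times\mathbb Z)$. The critical subgroupoid consists of two points, so $\dim H^1\le1$ for any triangular differential. But the angle form on $S^1$ and the projection $G\to\mathbb Z$ give independent classes in $H^1_{dR}(G)$.
\end{example}

\subsection{The minimal model}

For Morse morphisms the complex can be reduced to invariant polynomials.

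\begin{corollary}\label{cor:minimal}
Let $F$ be an exhausting Morse morphism on a proper Lie groupoid.
\begin{enumerate}
\item There is a differential $\partial_0$, strictly increasing the critical value and with cohomology $H_{dR}(G)$, on
\[
C_{\min}=\prod_{[x]\in S/G}(\Sym\,\mathfrak g_x^*\otimes o_x)^{G_x},
\]
where $\Sym^j\mathfrak g_x^*\otimes o_x$ has degree $2j+\lambda(x)$.
\item There is a triangular differential on $C$, with cohomology $H_{dR}(G)$, whose component from an orbit of index $\lambda$ to another orbit of index $\lambda'$ raises the simplicial degree by at most $(\lambda-\lambda'+1)/2$.
\end{enumerate}
\end{corollary}

\begin{proof}
For a critical orbit $\Or$, let $\mathcal F^j\subset\A(\Or;o)$ be the subcomplex of form degree at least $j$. By (B3), $\mathcal F^j/\mathcal F^{j+1}$ has cohomology only in total degree $2j$. Hence $H(C,D)=C_{\min}$, and
\begin{equation}\label{eq:hodge}
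H^{2j}(\mathcal F^j)\cong H^{2j}(\A(\Or;o)),\qquad H^{2j}(\mathcal F^{j+1})=0 .
\end{equation}
For (1), use Remark \ref{rem:replace} with $\tilde E=H(C_k)$ and repeat the proof of Theorem \ref{thm:main}.

For (2), we choose orbit by orbit chain maps $\mathsf i:(C_{\min},0)\to(C,D)$ and $\mathsf p:(C,D)\to(C_{\min},0)$ with $\mathsf{pi}=1$. By \eqref{eq:hodge} we can arrange that, in total degree $2j$ of $\A(\Or;o)$, the map $\mathsf i$ takes values in simplicial degrees $\le j$ and $\mathsf p$ vanishes in simplicial degrees $<j$. With the differential $D+\mathsf i\partial_0\mathsf p$, the space $C$ is the direct sum of $(C_{\min},\partial_0)$ and the acyclic complex $(\ker\mathsf p,D)$. A component of $\mathsf i\partial_0\mathsf p$ goes from simplicial degrees $\ge j$ to simplicial degrees $\le j'$, where $2j'+\lambda'=2j+\lambda+1$.
\end{proof}

By Proposition \ref{prop:morse}, part (1) applies to every proper groupoid. If $M/G$ is compact, the model is finite dimensional in each degree. It then gives Morse inequalities for $H_{dR}(G)$, of the kind known for group actions \cite{AtB} and for orbifolds \cite{He}. A different model built from invariant polynomials, for regular proper groupoids, is described in \cite{KT}.

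\section{Morse--Smale vector fields}\label{S:6}

In this section $G$ is source-proper and the blocks are the whole sets $f^{-1}[a_{k-1},a_k]$. We show that a transverse flow needs no regularizers, and that transverse flows exist. An adapted field is \textbf{Morse--Smale} if the unstable manifold $W^u(y)$ of every point $y\in S$ is transverse to every stable manifold $W^s(S_c)$. The same then holds on every manifold of the nerve. Indeed, a vertex map is a submersion which pulls back stable manifolds to stable manifolds, and maps the unstable manifold of a critical string diffeomorphically onto that of its vertex.

\subsection{The double complex}

For a closed cone $\Gamma$ of nonzero covectors, let $\mathcal D'_\Gamma$ be the space of currents with wave front set in $\Gamma$. Smooth forms are sequentially dense in it, and the following operations are defined and sequentially continuous \cite[\S8.2]{Ho}:
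\begin{itemize}
\item pullback by a map $b$ with $0\notin b^*\Gamma$, with resulting cone $b^*\Gamma$;
\item product with $\mathcal D'_{\Gamma'}$ when $0\notin\Gamma+\Gamma'$, with resulting cone $\Gamma\cup\Gamma'\cup(\Gamma+\Gamma')$;
\item pushforward by a proper map $b$, the resulting cone consisting of the $\xi\ne0$ with $b^*\xi\in\Gamma\cup0$ at some point of the support.
\end{itemize}
The use of such spaces for Morse--Smale flows is familiar from the work of Dang and Rivi\`ere \cite{DR}. On each $L_k^{(n)}$ let $\Gamma_k$ be the set of nonzero covectors conormal to the stable manifolds. Thus $\Gamma_k=\theta^*\Gamma_{k-1}\cup(N^*\Sigma^+\setminus0)$.

\begin{lemma}\label{lem:wf}
If $X$ is Morse--Smale, then each $\Gamma_k$ is closed, $A_k$ and $K_k$ take values in $\mathcal D'_{\Gamma_k}$, and $T_k$ and $B_k$ have sequentially continuous extensions
\[
T_k:\mathcal D'_{\Gamma_{k-1}}\to\mathcal D'_{\Gamma_k},\qquad B_k:\mathcal D'_{\Gamma_{k-1}}\to C_k .
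\]
\end{lemma}

\begin{proof}
The currents $A_k\omega$ and $K_k\alpha$ are smooth off $\Sigma^+$, and their wave front sets lie in $N^*\Sigma^+$. For $K_k\alpha$ this is because the $L^1_{loc}$ estimate in the proof of Proposition \ref{prop:cross} also holds for all derivatives in $(y,e_+)$.

Assume inductively that $\Gamma_{k-1}$ is closed. The Morse--Smale condition says:
\begin{equation}\label{eq:MS}
\text{no }\zeta\in\Gamma_{k-1}\text{ annihilates the tangent space of a fiber of }\Sigma^-\to S_c .
\end{equation}
Hence a current in $\mathcal D'_{\Gamma_{k-1}}$ restricts to $\Sigma^-$, and its fiber integral is smooth. This extends $B_k$.

Off $\Sigma^+$, the operator $T_k$ is pullback by a diffeomorphism. Where $\lambda=0$, the set $\Sigma^+$ is open and closed, and $T_k$ vanishes on it. Near the rest of $\Sigma^+$, consider the manifold of tuples $(y,e_+,e_-,r)$, with $e_\pm$ unit vectors in $\nu_\pm$ and $r$ a small real number. It maps to $L_k$ and $L_{k-1}$ by
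\[
b_+=\big(y,\sqrt{\epsilon+r^2}\,e_+,\,re_-\big),\qquad b_-=\big(y,\,re_+,\sqrt{\epsilon+r^2}\,e_-\big).
\]
For $r>0$ these maps are open embeddings and $\theta b_+=b_-$. With the relative orientation of $b_+$ determined by $r>0$, we have
\begin{equation}\label{eq:T}
T_k\beta=(b_+)_*\big(\mathbf 1_{r>0}\,b_-^*\beta\big).
\end{equation}
By \eqref{eq:MS}, at $r=0$ each $b_-^*\zeta$ with $\zeta\in\Gamma_{k-1}$ is nonzero on the $e_-$ directions. In particular it is not a multiple of $dr$. So the pullback and the product in \eqref{eq:T} are defined on $\mathcal D'_{\Gamma_{k-1}}$.

The three rules give a closed cone $\Gamma'$ for \eqref{eq:T}, which equals $\theta^*\Gamma_{k-1}$ off $\Sigma^+$. If $\xi\in\Gamma'$ lies over $\Sigma^+$, then $b_+^*\xi=b_-^*\zeta+a\,dr$ at some point with $r=0$, where $\zeta\in\Gamma_{k-1}\cup0$ and $a\in\R$. At such a point $b_+^*\xi$ vanishes on the $e_-$ directions. Hence $\zeta=0$, and $\xi$ is conormal to $\Sigma^+$. Therefore $\Gamma_k=\Gamma'\cup(N^*\Sigma^+\setminus0)$. This set is closed, and the claim about $T_k$ follows.
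\end{proof}

Let $\mathcal M_{ji}$ be the space of flow lines from the critical set of the $j$th block to that of the $i$th, on any manifold of the nerve. Let $u$ and $l$ be its upper and lower endpoint maps. For a Morse--Smale field, $u$ is a submersion. Its fibers have dimension $\lambda'-\lambda-1$, where $\lambda'$ and $\lambda$ are the upper and lower indices, so weak self-indexing is automatic.

\begin{theorem}\label{thm:MS}
Let $G$ be source-proper, $F$ an exhausting Morse--Bott morphism, and $X$ an adapted Morse--Smale field. Then Theorem \ref{thm:main} holds with all the $R_k$ omitted from \eqref{eq:intro}. The resulting complex is the total complex of a double complex on $C^{n,p}$ with horizontal differential $\delta$, and
\[
B_jT_{j-1}\cdots T_{i+1}A_i=\pm\,u_*l^*
\]
is the Austin--Braam operator of $\mathcal M_{ji}$.
\end{theorem}

Here the integral over the fibers of $u$ is understood as the limit described in the proof. It is the ordinary integral whenever that converges absolutely, as it does in \cite{AB,OV}.

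\begin{proof}
The spaces $\mathcal D'_{\Gamma_k}$ are preserved by $d$ and by the face maps, so they form a subcomplex of $\A'(L_k)$. By Lemma \ref{lem:wf} and density, \eqref{eq:second} holds on these subcomplexes. Use them in place of $\A(L_k)$ in \eqref{eq:partial} and \eqref{eq:Psi}, with $R_k=1$ and $\mathcal H_k=0$. The proofs of Lemma \ref{lem:algebra} and Theorem \ref{thm:main} apply unchanged, as they use \eqref{eq:first} only on smooth forms. Now $\partial-\delta$ preserves the simplicial degree, so we have a double complex.

To identify the operators, replace $\mathbf 1_{r>0}$ in \eqref{eq:T} by $\chi(r/\sigma)$, where $\chi$ is smooth, zero on $(-\infty,1]$ and one on $[2,\infty)$. The modified $T_k$ is pullback by $\theta$ followed by a cut-off near $\Sigma^+$. So the composite becomes $\omega\mapsto\pm u_*(\tilde\chi\,l^*\omega)$, where $\tilde\chi$ is a compactly supported function on $\mathcal M_{ji}$ which removes the flow lines passing close to an intermediate critical set. As $\sigma\to0$, the function $\chi(r/\sigma)$ tends to $\mathbf 1_{r>0}$ in the space of distributions with wave front set conormal to $\{r=0\}$. We let the parameters of the intermediate blocks tend to zero one at a time. Then $\tilde\chi\to1$ boundedly, and by continuity the composite tends to $B_jT_{j-1}\cdots T_{i+1}A_i\omega$.
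\end{proof}

For adapted fields this is the theorem of Ortiz and Valencia, without compactness of $M$ or any orientability.

\subsection{Existence}

A critical orbit of a Morse morphism is \textbf{stable} if its isotropy groups act trivially on $\nu_-$. This notion, and the first step below, come from \cite{Ma,BL,BHN}. The second step is an equivariant form of the argument in \cite[\S4--5]{Mi}.

\begin{theorem}\label{thm:exist}
Every source-proper Lie groupoid admits an exhausting Morse morphism with an adapted Morse--Smale field and an invariant orientation of $\nu_-$. In particular, its cohomology is computed by a Morse double complex with untwisted coefficients.
\end{theorem}

\begin{proof}
Start from Proposition \ref{prop:morse}. We first make each critical orbit stable, working in the fiber at $x$ of a saturated chart. If $\nu_-\neq0$, the unit sphere of $\nu_-$ carries a $G_x$-invariant function $h$ whose critical orbits are nondegenerate and stable \cite{Ma}, \cite[Thm.~1.6]{BHN}. Let $g_0(r)$ equal $r^2$ near $0$ and $-r^2$ for large $r$, with a nondegenerate maximum at $r=1$ as its only positive critical point. Put
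\[
g(v_-)=g_0(|v_-|)+\varepsilon\chi(|v_-|)\,h(v_-/|v_-|),
\]
where $\chi$ is a bump function equal to one near $1$ and $\varepsilon$ is small. The function $g_1=g+|v_-|^2$ has compact support. Add $\psi(|v_+|)\,\sigma^2g_1(v_-/\sigma)$ to $f$, where $\psi$ is a cut-off equal to one near $0$. For small $\sigma$ all critical points in the chart have $v_+=0$, and near them the new function is $c+|v_+|^2+\sigma^2g(v_-/\sigma)$. So the critical orbits are the origin, now a local minimum, and those of $h$, whose negative spaces gain the radial line. All of them are nondegenerate and stable. For a stable orbit, an orientation of one fiber of $\nu_-$ extends to an invariant orientation.

Now choose an adapted field, and modify it by induction on the critical values. The isotropy group of any $z\in W^s(S_{c'})$ acts trivially on the normal space of $W^s(S_{c'})$ at $z$. To see this, flow $z$ into the chart, where the normal space is $\nu_-$ and the isotropy group is a subgroup of that of a critical point.

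Let $x$ be a critical point with value $c$. The level $c-\epsilon$ of the slice at $x$ is $\mathbb B\times\mathbb S$, where $\mathbb B$ is a ball in $\nu_+$ and $\mathbb S$ is the unit sphere of $\nu_-$. Its $G_x$-fixed set is $\mathbb B^{G_x}\times\mathbb S$. The stable manifolds of the lower critical sets are saturated and flow-invariant, so they are transverse to $\mathbb B\times\mathbb S$. An equivariant linear surjection onto a trivial representation is still surjective on the fixed vectors. Hence they are also transverse to $\mathbb B^{G_x}\times\mathbb S$. By Sard's theorem they are transverse to $\{w\}\times\mathbb S$ for some $w\in\mathbb B^{G_x}$ as close to $0$ as we like.

Move $\{0\}\times\mathbb S$ to $\{w\}\times\mathbb S$ by a compactly supported equivariant isotopy. Insert this isotopy into the flow between the levels $c-\epsilon/2$ and $c-\epsilon$, by adding an invariant vector field on the slice which is tangent to the levels. The added field extends to an invariant fiberwise field on the saturated chart, and so, by zero, to a multiplicative field on $G$. Now $W^u(x)$ is transverse to all stable manifolds, and by invariance so is $W^u(y)$ for every $y$ in the orbit of $x$. The new field is adapted, and nothing has changed below the level $c-\epsilon$, so the induction continues. The last assertion follows from Theorem \ref{thm:MS}.
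\end{proof}

\begin{example}
The bundle of groups $\mathbb T^2$ over $S^1$ with hyperbolic monodromy is a compact groupoid covered by Theorem \ref{thm:exist}. It is not Morita equivalent to an action of a compact group. Otherwise it would have a representation faithful on the isotropy groups, whose nonzero weights would form a finite nonempty set invariant under the monodromy.
\end{example}

\section{A Morse morphism with no double complex}\label{S:7}

We finish by showing that the additional terms in Theorem \ref{thm:main} are necessary. Fix $m\ge1$. Let the circle act on $M=S^{2m+1}\subset\mathbb C^m\times\mathbb C$ by scalar multiplication on the first factor, and let $G=S^1\ltimes M$. The action is free outside the fixed circle $\{z=0\}$. Near that circle we use the coordinates $(z,\vartheta)$, where $\vartheta$ is the argument of the last coordinate. As there is a fixed point, the Gysin sequence shows that $H_{dR}(G)=H_{S^1}(M)$ has Poincar\'e series $(1+q^{2m+1})/(1-q^2)$. So its Betti numbers satisfy $b_N=1$ for all large $N$.

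\begin{lemma}\label{lem:example}
There is a Morse morphism on $G$ with exactly four fixed critical points: two of index $2m$ at a value $-\varepsilon$, and two of index $1$ at the value $\varepsilon$. No other critical orbit has its value in $[-\varepsilon,\varepsilon]$.
\end{lemma}

\begin{proof}
The function $|z|^2\cos2\vartheta$ has no critical points in $0<|z|\le1/2$. Working on the quotient manifold of $\{z\ne0\}$, extend it to an invariant function $g$ on $M$ whose critical orbits in $\{z\neq0\}$ are nondegenerate and have nonzero values. Let $\chi\ge0$ be a smooth function supported in $[0,1/4)$ with $\chi(0)=1$, and set $f=g+\varepsilon\chi(|z|^2)\cos2\vartheta$. On $|z|\le1/2$ we have
\[
f=\big(|z|^2+\varepsilon\chi(|z|^2)\big)\cos2\vartheta .
\]
For small $\varepsilon>0$ the first factor is positive and has positive derivative in $|z|^2$. So the critical points in this region are given by $z=0$ and $\sin2\vartheta=0$. They are nondegenerate, of index $2m$ where $\cos2\vartheta=-1$ and of index $1$ where $\cos2\vartheta=1$. The other critical values do not depend on $\varepsilon$.
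\end{proof}

All isotropy groups of $G$ are connected, so $o$ is trivial, and the compactness and orientability assumptions of \cite{OV} are satisfied.

\begin{theorem}\label{thm:counter}
For the Morse morphism of Lemma \ref{lem:example} the following hold.
\begin{enumerate}
\item No double complex on $C^{n,p}$ with horizontal differential $\delta$ has total cohomology isomorphic to $H_{dR}(G)$, whatever its vertical differential.
\item Every triangular differential on $C$ with cohomology isomorphic to $H_{dR}(G)$ has a component, from index $2m$ to index $1$, which raises the simplicial degree by at least $m$. Thus the bound in Corollary \ref{cor:minimal} is optimal.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $c_N$ be the dimension of $C_{\min}$ in degree $N$. By (B3), it is also the dimension of $H(C,\delta)$ in total degree $N$. Consider any spectral sequence which has dimensions $c_N$ on its first page and converges to a graded space with dimensions $b_N$. If $r_N$ is the sum of the ranks of its differentials from degree $N$ to degree $N+1$, then
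\[
c_N=b_N+r_N+r_{N-1},\qquad r_{-1}=0 .
\]
So the numbers $r_N$ are the same for all such spectral sequences.

Each free critical orbit contributes a single class to $C_{\min}$. For large $N$ we therefore have $c_N=2$. The two classes come from the points of index $2m$ if $N$ is even, and from the points of index $1$ if $N$ is odd. Filter the complex of Theorem \ref{thm:main} by critical values. Its differentials increase the critical value, so $r_N=0$ for large odd $N$. Consequently
\begin{equation}\label{eq:rank}
r_N=1\qquad\text{for all large even }N .
\end{equation}

Suppose that a double complex as in (1) has the right cohomology, and take the spectral sequence with first page $H(C,\delta)$. By (B3), the classes of an orbit of index $\lambda$ lie on the line $p-n=\lambda$. The $i$th differential has bidegree $(1-i,i)$, so it increases $p-n$. For large even $N$, the classes of degree $N$ have $p-n=2m$, and those of degree $N+1$ have $p-n=1$. Hence $r_N=0$, contradicting \eqref{eq:rank}.

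Now take a differential as in (2) and filter by critical values. The values $-\varepsilon$ and $\varepsilon$ are consecutive. So the part $\partial'$ of the differential between them anticommutes with $D$, and by \eqref{eq:rank} it is nonzero on $D$-cohomology in degree $N=2n+2m$ for large $n$. At each point of index $2m$, the class of this degree is represented by the product of the $n$ angle forms on $(S^1)^n$, which has simplicial degree $n$. At each point of index $1$, its image under $\partial'$ is a cocycle of total degree $2(n+m)$ in the complex of the group $S^1$. If every component of $\partial'$ raised the simplicial degree by less than $m$, this cocycle would lie in $\mathcal F^{n+m+1}$. It would then be exact by \eqref{eq:hodge}, which is a contradiction.
\end{proof}

\end{document}
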